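# The Diffuse Reflection Diameter Has Quasi-Polynomial Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *diffuse reflection diameter* of a simple polygon is the number of diffuse reflections that light needs to travel between any two interior points. Barequet et al. [Discrete Appl. Math. 2016] determined its worst-case value and observed that no polynomial-time algorithm is known for computing it. We show that it can be computed in $n^{O(\log n)}$ time, up to a polynomial factor in the input length. Under the Exponential Time Hypothesis, the exponent is optimal up to a constant factor, so no polynomial-time algorithm exists. This separates the problem from the link diameter, which can be computed in near-linear time. Our algorithm repeats greedy steps along the boundary, following the idea used by Merrild, Rysgaard, Schou and Svenning for the contiguous art gallery problem. It also computes the diffuse reflection radius exactly.

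## 1 Introduction

Let $P$ be a simple polygon with $n$ vertices, whose edges we regard as open segments. Two points *see* each other if the open segment between them lies in the interior of $P$. A *diffuse path* is a polygonal path whose consecutive points see each other and whose bends, called *reflections*, lie on edges of $P$. Its segments are called *links*.

The *diffuse reflection diameter* $D(P)$ is the least $k$ such that any two interior points are joined by a diffuse path with at most $k$ reflections. The *diffuse reflection radius* is the least $k$ such that some interior point is joined in this way to all others. Barequet et al. [2] proved that $D(P)\le\lfloor n/2\rfloor-1$ and pointed out that no polynomial-time algorithm for $D(P)$ is known. We determine the complexity of this problem.

**Theorem 1.** *The diffuse reflection diameter and radius of a simple polygon with $n$ vertices, encoded in $N$ bits, can be computed in $n^{O(\log n)}N^{O(1)}$ time.*

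The Exponential Time Hypothesis (ETH) [11] says that 3-SAT on $\nu$ variables needs $2^{\Omega(\nu)}$ time.

**Theorem 2.** *Unless ETH fails, no algorithm decides whether $D(P)\le k$ in $n^{o(\log n)}N^{O(1)}$ time. This holds even if all coordinates are rationals with $O(\log^2n)$ bits.*

Under ETH, the problem is therefore neither in P nor NP-hard. Neither theorem assumes general position.

### 1.1 Related work

| Problem in a simple polygon | Bends anywhere | Bends on the boundary |
|---|---|---|
| Distance between two points | $O(n)$ [17] | Polynomial [1] |
| Diameter | $O(n\log n)$ [18] | $n^{\Theta(\log n)}$ under ETH, *new* |
| Radius | $O(n\log n)$ [5] | $n^{O(\log n)}$, *new* |

*Diffuse paths from a fixed source* are tractable. Aronov, Davis, Iacono and Yu [1] bounded the complexity of the region lit after $k$ reflections by $O(n^9)$. If $P$ has holes, finding a path with fewest reflections is NP-hard, as shown by Kostitsyna, Löffler, Polishchuk and Staals [12].

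*The diffuse reflection radius* was studied by Fox-Epstein, Tóth and Winslow [7], who approximate it within an additive constant in polynomial time.

*Parametric shortest paths* can have $n^{\Theta(\log n)}$ breakpoints. The upper bound is due to Gusfield [10] and the lower bound to Carstensen [4]. See also Mulmuley and Shah [14], Gajjar and Radhakrishnan [8] for planar graphs, and Foschini, Hershberger and Suri [6] for time-dependent graphs.

### 1.2 Limitations of existing approaches

The link diameter is attained at vertices. For diffuse paths, the lit region can have holes [3], and the dark points move with the source. Single-source algorithms thus give no finite set of candidate pairs. One can instead enumerate the edge sequences of all paths, but there are exponentially many.

### 1.3 Our solution

Merrild et al. [13] solve the contiguous art gallery problem by iterating a greedy step along the boundary. Between discrete events, such as a jump to a new edge, each step consists of projections through fixed pivot vertices. Each step adds only $O(N)$ bits.

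We apply this idea to greedy steps aimed at a vertex. We show that every beam of light either touches one of polynomially many *landmarks*, or follows a greedy sequence from its source. The landmarks come from greedy sequences that start at discrete events. This lets us prune edge sequences and apply Gusfield's halving argument.

For the lower bound, we adapt the three-copy recursion of [4, 14, 8] so that its paths give tangents of one parabola, and use this to encode 3-SAT. We then simulate the resulting graph by light. A zigzag with slits was used in [12]; ours has no holes.

### 1.4 Organization

Section 2 presents the algorithm, and Section 3 analyzes greedy sequences. Section 4 bounds the bit complexity and proves Theorem 1. Sections 5 and 6 give the combinatorial and geometric parts of the reduction. Section 7 lists open problems.

## 2 The Doubling Algorithm

Orient the edges clockwise and parametrize each affinely by $(0,1)$. Let $R_j$ be the set of pairs of points on edges that are joined by a diffuse path with exactly $j$ links. This relation is open and symmetric.

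We use the standard description of visibility between two edges $g$ and $e$ [9]. The points of $g$ that see some point of $e$ form an open interval. Each such $x$ sees an open interval of $e$, whose ends are continuous nondecreasing functions of $x$.

The following observation is also used in [1].

**Lemma 3** (Two links reach a whole edge). *If $x,x'$ lie on the same edge $e$, then $(x,x')\in R_2$.*

*Proof.* The case $x=x'$ is clear. Otherwise, shoot a ray from $x$ into $P$ at a very small angle to $\overline{xx'}$, and let it hit the boundary at $y$. The triangle $xx'y$ contains no vertex off the line of $e$. No edge crosses $\overline{xx'}$ or $\overline{xy}$, so no edge enters the triangle, and $y$ sees both points. ∎

**Definition 4** (Route). A *route* is a starting edge followed by a sequence of steps of two kinds.

- A *move* goes to another edge and has length 1. It relates points that see each other.
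- A *pause* stays on the current edge and has length 2. It relates all pairs of points of that edge.

We write $A_\tau$ for the composition of the relations of a route $\tau$, and $I_\tau(x)=\{y:(x,y)\in A_\tau\}$.

The set $I_\tau(x)$ is an open interval or empty. By Lemma 3, a route of length $j$ has $A_\tau\subseteq R_j$. Reversing a route transposes its relation.

A route is *reduced* if it has no two consecutive moves $e\to g\to e$. We *reduce* a route by repeatedly replacing such a pair by a pause. This preserves the length and can only enlarge $A_\tau$. A set of routes of length $j$ is *complete* if the union of their relations is $R_j$.

The algorithm depends on the following proposition, proved in Section 3.

**Proposition 5** (Pruning). *Let $\mathcal T$ be a set of reduced routes of a common length $j\le n$. The edges can be cut at $|\mathcal T|\,n^{O(1)}$ points so that every resulting open interval $J$ has a subset $\mathcal T(J)\subseteq\mathcal T$ of size $n^{O(1)}$ with*
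$$\bigcup_{\tau\in\mathcal T(J)}I_\tau(x)=\bigcup_{\tau\in\mathcal T}I_\tau(x)\qquad\text{for all }x\in J.$$

> **Algorithm 1**
>
> 1. Let $\mathcal T_1$ be the set of all routes consisting of one move.
> 2. For $j=2,\dots,n$, let $a=\lfloor j/2\rfloor$ and $b=\lceil j/2\rceil$, and do the following.
>    - Apply Proposition 5 to $\mathcal T_a$ and $\mathcal T_b$, and overlay the two sets of cuts.
>    - For each resulting interval $J$, each $\pi\in\mathcal T_a(J)$ and each $\tau\in\mathcal T_b(J)$ that start on the edge of $J$, append $\tau$ to the reverse of $\pi$. Reduce the result and add it to $\mathcal T_j$.
> 3. Compute the diameter and radius from the sets $\mathcal T_j$, as in Section 4.

**Lemma 6** (Few routes suffice). *Every $\mathcal T_j$ is complete and has size $n^{O(\log n)}$.*

*Proof.* We use induction on $j$. For $(x,y)\in R_j$, the points $m$ with $(m,x)\in R_a$ and $(m,y)\in R_b$ form a nonempty open set. One of them lies in an interval $J$. Then $x\in I_\pi(m)$ and $y\in I_\tau(m)$ for some $\pi\in\mathcal T_a(J)$ and $\tau\in\mathcal T_b(J)$, so $\mathcal T_j$ is complete.

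Moreover, $|\mathcal T_j|\le n^{O(1)}(|\mathcal T_a|+|\mathcal T_b|)$, and this recursion has depth $\lceil\log_2 j\rceil$. ∎

## 3 Greedy Sequences

### 3.1 Cells, pivots and landmarks

A boundary point is *special* if it is a vertex, or if a line through two vertices crosses an edge there. The $O(n^3)$ special points cut the boundary into open *cells*.

Let $x$ lie in a cell, and let $y$ be a non-special end of the interval that $x$ sees on some edge. The open segment $\overline{xy}$ contains exactly one vertex $v$, the *pivot*. The chord $\overline{vy}$ cuts off a *pocket* hidden from $x$. The open boundary arc of a pocket contains a vertex, and different pockets of $x$ are disjoint.

As $x$ moves within its cell, it never becomes collinear with two vertices off the line of its edge. Hence it keeps seeing the same edges, and each end of a visible interval is either a fixed special point or the projection of $x$ through a fixed pivot. Such a projection is a Möbius function of $x$.

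**Definition 7** (Greedy step). Let $t$ be a vertex, and let $x$ lie in a cell. If $t$ is in the open arc of the pocket behind a pivot $v$ of $x$, let $G_t(x)$ be the projection of $x$ through $v$. Otherwise $G_t(x)$ is undefined.

On each cell, $G_t$ is either undefined or a Möbius map into a single edge.

**Definition 8** (Landmark). The *landmarks* are the special points together with the following points. For each vertex $t$, take the limits of $G_t$ at the ends of the cells on which it is defined, and their first $n$ iterates under $G_t$, as long as these are defined.

There are $O(n^5)$ landmarks.

### 3.2 Routes that avoid all landmarks

Fix a reduced route with at most $n$ steps, visiting the edges $e_0,\dots,e_r$, and a non-special point $x\in e_0$. Let $I_0=\{x\}$, and let $I_i\subseteq e_i$ be the interval reached after $i$ steps. Assume $I_r\neq\emptyset$.

We call $I_i$ *free* if its closure lies in one cell. A pause never produces a free interval. We call step $i$ *$t$-greedy* if it is a move and some cell $C$ meeting $I_{i-1}$ has $G_t(C)\subseteq e_i$. Since $G_t(x')$ is an end of an interval seen by $x'$, we then have
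$$G_t(C\cap I_{i-1})\subseteq\overline{I_i}.\tag{1}$$

**Lemma 9** (Greediness propagates backwards). *If $1\le i<r$, the interval $I_i$ is free, and step $i+1$ is $t$-greedy, then step $i$ is $t$-greedy.*

*Proof.* Let $C$ be the cell of $I_i$, and let $\ell$ be the pivot defining $G_t$ on $C$. Draw $e_i$ horizontally with the interior above it. By symmetry, assume the pocket of $t$ lies to the left of the rays from $C$ through $\ell$. Order the boundary outside $e_i$ clockwise, starting at the left end of $e_i$. Then $\ell\prec t\prec G_t(p)$ for all $p\in C$.

Step $i$ is a move, since $I_i$ is free. Choose a non-special $x'\in I_{i-1}$ that sees a point $p\in I_i$. The interval that $x'$ sees on $e_i$ has a left end $\alpha$ and a right end $\beta$, both in $C$. They are projections of $x'$ through pivots $u$ and $w$, respectively. The pocket behind $u$ contains all points before $u$, and the pocket behind $w$ contains all points after $w$. It suffices to show that $t\prec u$ or $w\prec t$.

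Since $p$ sees $x'$, there are two cases. In both we use that a segment in $P$ with both ends on one closed side of a chord stays on that side.

*Case 1: $x'\prec\ell$.* Both $x'$ and $\beta$ lie on the closed left side of the chord $\overline{\beta\ell}$. Hence $w\preceq\ell\prec t$.

*Case 2: $x'\succ G_t(p)$.* Both $x'$ and $\alpha$ lie on the closed right side of $\overline{\alpha\ell}$, so $u\succeq\ell$. Both also lie outside the pocket cut off by $\overline{\ell\,G_t(p)}$. Hence $u=\ell$ or $u\succeq G_t(p)\succ t$.

If $u=\ell$, then $x'=G_t(\alpha)$. This gives $e_{i-1}=e_{i+1}$, which is impossible in a reduced route. ∎

**Lemma 10** (Landmark or greedy). *If $\overline{I_r}$ contains no landmark, then there is a vertex $t$ such that, for every $i\ge1$, step $i$ is a move and $G_t^i(x)\in e_i$.*

*Proof.* The interval $I_r$ is free, so step $r$ is a move. Choose a non-special $x'\in I_{r-1}$ that sees $e_r$. An end of its visible interval is non-special, so it is a projection through a pivot. Let $t$ be a vertex in the arc of that pocket. Then step $r$ is $t$-greedy.

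Suppose some $I_i$ is not free, and take the largest such $i$. Then $1\le i<r$, and steps $i+1,\dots,r$ are $t$-greedy by Lemma 9. Let $C$ be the cell witnessing this for step $i+1$. Since $\overline{I_i}\not\subseteq C$, an end of $C$ lies in the closure of $C\cap I_i$. By (1), the limit of $G_t$ at that end lies in $\overline{I_{i+1}}$. Its iterates lie in $\overline{I_{i+2}},\dots,\overline{I_r}$, by (1) and continuity. So $\overline{I_r}$ contains a landmark, a contradiction.

Thus all intervals are free and all steps are $t$-greedy. Now (1) gives $G_t^i(x)\in\overline{I_i}\subseteq e_i$. ∎

### 3.3 Proof of Proposition 5

For a route $\tau$, the points $x$ with $I_\tau(x)\neq\emptyset$ form an interval. On it, the two ends of $I_\tau(x)$ are nondecreasing and piecewise constant or Möbius. They have $O(n^4)$ pieces, because each move clips the current interval and applies monotone functions with $O(n^3)$ pieces, and piece counts add under such compositions.

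For a non-special $x$, we keep the following routes.

1. For each landmark $z$ and each edge whose closure contains $z$, consider the routes ending on that edge with $z\in\overline{I_\tau(x)}$. Keep one with the smallest lower end and one with the largest upper end. Also keep one with $z\in I_\tau(x)$, if there is one. Break ties by a fixed order.
2. Keep every route for which $I_\tau(x)$ is nonempty and its closure contains no landmark.

The routes kept for $z$ cover the intervals of all routes considered for $z$, so the union is preserved. By Lemma 10, a route kept by the second rule is determined by $x$ and a vertex. Hence there are at most $n$ of these, and $n^{O(1)}$ routes are kept in total.

It remains to count how often the selection changes. Cut at the special points, at the ends of all pieces, and wherever an end of some $I_\tau(x)$ reaches or leaves a landmark. By monotonicity, this makes $|\mathcal T|\,n^{O(1)}$ cuts.

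Any other change is a breakpoint of one of $n^{O(1)}$ upper or lower envelopes. Each is an envelope of $M=|\mathcal T|\,n^{O(1)}$ arcs, any two of which lie on the same curve or meet at most twice. Such an envelope has $O(M\log M)$ breakpoints [16]. There are only $n^{O(n)}$ routes of length $j$, so $\log M=n^{O(1)}$. ∎

## 4 Bit Complexity and Proof of Theorem 1

Projection through a vertex is a Möbius map with $O(N)$-bit integer coefficients, and composition multiplies $2\times2$ matrices. As in [13, 12], each step therefore adds $O(N)$ bits. All landmarks and all functions in Section 3.3 have descriptions of $O(nN)$ bits. The cuts are roots of quadratics of that size. Thus Proposition 5 can be carried out in time polynomial in $|\mathcal T|$ and $N$. Since the algorithm stores only routes, no numbers accumulate between rounds.

For $k\ge1$, interior points $s,t$ are joined with at most $k$ reflections if and only if they see each other, or there are $x,y$ on edges such that:

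- $s$ sees $x$, and $y$ sees $t$; and
- either $x=y$, or $(x,y)\in A_\tau$ for some $\tau\in\mathcal T_j$ with $j<k$.

By Lemma 6, this is a formula of length $n^{O(\log n)}N^{O(1)}$ with a constant number of real variables and polynomials of bounded degree. Quantifying over interior points by $\forall s\,\forall t$ expresses $D(P)\le k$. Quantifying by $\exists s\,\forall t$ does the same for the radius.

Sentences with a fixed number of real variables and bounded degree can be decided in time polynomial in their length [15]. The case $k=0$ needs only the visibility condition. By the bound of [2], it suffices to try all $k\le n/2$. ∎

## 5 The Lower Bound, a Combinatorial Viewpoint

**Definition 11** (Network). A *network with $H$ columns* is a directed graph whose nodes are pairs $(i,r)$ of a layer $0\le i\le H$ and an integer row $r$. An arc from $(i,r)$ is either *straight*, ending at $(i+1,r)$, or *sloped*, ending at $(i+1,r+1)$. Every node lies on a path from the source $(0,0)$ to the sink $(H,r^*)$.

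Each arc $e$ has an affine weight $w_e(\xi)$ whose coefficients have absolute value at most 3. We write $E(\xi)$ for the maximum weight of a source–sink path.

**Proposition 12.** *Given a 3-CNF formula on $\nu$ variables, let $m=\lceil\sqrt\nu\rceil$. In time $2^{O(m)}$ one can construct a network with $H=2^{\Theta(m)}$ columns and a number $\gamma\in(0,1)$, using rationals of $O(m^2)$ bits, such that:*

1. *if the formula is unsatisfiable, then $E(\xi)\ge\xi^2+\gamma$ for all $\xi\in[0,1]$;*
2. *if it is satisfiable, then $E(\xi)\le\xi^2-\gamma$ for some $\xi\in[0,1]$.*

### 5.1 Tangents of a parabola

Put $q=2^m$, $B=3^mq$, $\beta=50B$ and $\mu_i=\beta^{-i}$. For a string $d\in\{0,\dots,q-1\}^i$, let $X_d=\sum_l d_l\mu_l$ and $|d|=\sum_l d_l$. Some digits may be *prescribed*, and a string is *admissible* if it agrees with them.

We define a *block* $\mathcal B_i(\lambda,\kappa,\sigma)$ of level $i\le m$, where $\lambda>0$, $|\kappa|\le2\lambda\mu_i$ and $\sigma=\pm1$. A block can be entered in any row. For now, a column may slope downwards instead of upwards.

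A block of level 0 is one column of straight arcs, where the arc in row $b$ has weight $-\kappa b\xi$. A block of level $i\ge1$ is the concatenation of
$$\mathcal B_{i-1}(\tfrac\lambda3,\ \kappa+2\sigma\lambda\mu_i,\ +1),\quad \mathcal B_{i-1}(\tfrac\lambda3,\ 0,\ -1),\quad\text{a digit section},\quad \mathcal B_{i-1}(\tfrac\lambda3,\ -2\sigma\lambda\mu_i,\ \sigma).$$
The second parameter of each sub-block has absolute value at most $4\lambda\mu_i\le 2(\lambda/3)\mu_{i-1}$, as required.

The *digit section* has $q-1$ columns, and its straight arcs have weight 0. In column $l$, the arc from row $r$ to row $r+\sigma$ has weight
$$-\lambda(2l-1)\mu_i^2+\kappa\mu_i\bigl(r-\sigma(l-1)\bigr).$$
If digit $i$ is prescribed to be $a$, we keep only sloped arcs in the first $a$ columns and only straight arcs in the others.

Suppose a path enters the section in row $b$ and takes $a$ sloped arcs. Let $\Sigma\ge0$ be the amount by which the sum of their column numbers exceeds $1+\dots+a$. Its weight in the section is
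$$-\lambda a^2\mu_i^2+\kappa ba\mu_i-\Sigma\,(2\lambda\mu_i^2+\sigma\kappa\mu_i)\ \le\ -\lambda a^2\mu_i^2+\kappa ba\mu_i,\tag{2}$$
with equality if the sloped arcs come first.

A block has fewer than $3^m$ digit sections. We enter outermost blocks in row 0, so all rows lie in $[-B,B]$.

The *surplus* of a path through a block is its weight minus $\lambda\xi^2$. A path entering in row $b$ *spells* $d$ if it leaves in row $b+\sigma|d|$ and, for all $\xi$, its surplus is at most
$$-\lambda(\xi-X_d)^2-\kappa b(\xi-X_d).\tag{3}$$

**Lemma 13** (Paths spell strings or lose). *In a block of level $i$, every admissible string is spelled by a path that attains (3) identically. Every path either spells an admissible string, or $i\geq 2$ and its surplus is at most $-\lambda\mu_{i-1}^2/48$ for all $\xi$.*

*Proof.* At level 0, every path spells the empty string, with equality in (3). Let $i\ge1$.

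Suppose first that the three sub-paths spell the same string $d'$, and that the digit section takes $a$ sloped arcs. The first two sub-blocks return the path to row $b$, and the third is entered in row $b+\sigma a$. With $\eta=\xi-X_{d'}$, the surplus is at most
$$-\lambda\eta^2-(\kappa+2\sigma\lambda\mu_i)b\eta+2\sigma\lambda\mu_i(b+\sigma a)\eta-\lambda a^2\mu_i^2+\kappa ba\mu_i .$$
This equals $-\lambda(\eta-a\mu_i)^2-\kappa b(\eta-a\mu_i)$, so the path spells $d'$ followed by $a$. Equality is attainable by induction and (2). For $i=1$, this is the only case.

In the remaining cases we use two general bounds. Every sub-path has surplus at most $12\lambda\mu_i^2B^2$, by induction and by maximizing (3). The digit section has weight at most $2\lambda\mu_i^2B^2$.

If some sub-path spells no admissible string, its surplus is at most $-\lambda\mu_{i-2}^2/144\le-\lambda\mu_{i-1}^2/24$.

Otherwise, two sub-paths spell different strings. For each $\xi$, one of these strings $d'$ has $|\eta|\ge\mu_{i-1}/2$. The surplus of that sub-path is at most
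$$-\tfrac\lambda3\eta^2+4\lambda\mu_iB|\eta|\ \le\ -\tfrac\lambda6\eta^2+24\lambda\mu_i^2B^2\ \le\ -\tfrac{\lambda}{24}\mu_{i-1}^2+24\lambda\mu_i^2B^2 .$$

In both cases the total surplus is at most
$$-\tfrac\lambda{24}\mu_{i-1}^2+50\lambda\mu_i^2B^2=-\lambda\mu_{i-1}^2\bigl(\tfrac1{24}-\tfrac1{50}\bigr)\le-\tfrac{\lambda}{48}\mu_{i-1}^2.\qquad∎$$

### 5.2 Proof of Proposition 12

Let $\gamma=\mu_m^2/8$. For a center $c\in[0,1]$ and a radius $h\le\mu_i/2$, build a *gadget* as follows. Take $\mathcal B_i(1,0,+1)$, entered in row 0, and replace $\xi$ by $\xi-c$ in all weights. Then append a column of straight arcs of weight $2c\xi-c^2+h^2+\gamma$. All coefficients have absolute value at most 3.

The gadget *covers* the closed intervals of radius $h$ around the points $X_d+c$, for admissible $d$. By Lemma 13, its maximum path weight has two properties.

- It is at least $\xi^2+\gamma$ on every covered interval.
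- It is at most $\xi^2-(h+\mu_m/2)^2+h^2+\gamma\le\xi^2-\gamma$ at distance at least $\mu_m/2$ from all covered intervals. Here we use $(h+\mu_m/2)^2\le\mu_i^2\le\mu_{i-1}^2/48$.

Split the variables into $m$ groups of at most $m$ variables each, padding with unused ones. A digit below $q$ encodes an assignment to one group. We use two families of gadgets.

- For each $0\le i<m$ and $q\le a<\beta$, take level $i$, no prescribed digits, $c=(a+\frac12)\mu_{i+1}$ and $h=\mu_{i+1}/2$.
- For each clause, and each falsifying choice of digits for the at most three groups it involves, take level $m$ with these digits prescribed and $c=h=\mu_m/2$.

Write $\xi\in[0,1]$ in base $\beta$. The first family covers $\xi$ if one of its first $m$ digits is at least $q$. The second covers $\xi$ if these digits encode a falsifying assignment. So all of $[0,1]$ is covered if the formula is unsatisfiable. If $d$ is satisfying, no covered interval meets $(X_d,X_d+\mu_m)$, and we take $\xi=X_d+\mu_m/2$.

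It remains to combine the $2^{O(m)}$ gadgets. In each gadget, turn every downward column into an upward one by adding 1 to the rows of all later layers. Pad the gadgets to a common length of at least $3^m$ with straight arcs of weight 0, and place them in disjoint bands of rows. Use grids of arcs of weight 0 to join a source to all their entrances and all their exits to a sink. Finally, delete the nodes on no source–sink path. Then $E$ is the maximum over the gadgets. ∎

## 6 The Lower Bound, a Geometric Viewpoint

We now turn the network into a polygon. The polygon is a zigzag of rooms joined by narrow slits. A path with few reflections must reflect exactly once in every room, and the ends of the lit intervals then evaluate the network.

We use the constants
$$U=H+20,\quad K=U+\tfrac32,\quad W=U+10H+10,\quad\Lambda=10W,\quad L=2H+3,$$
$$U_r=U+10(r^*-r),\quad V_i=-U+2(H-i),\quad\varepsilon=\frac{\gamma}{100KH^2},\quad\Delta=\frac{K\varepsilon}4 .$$
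Note that $\Delta\le1/400$. To an arc $e$ we associate the increasing affine map $\varphi_e(v)=v+\varepsilon\Delta\,w_e(v/\Delta)$.

### 6.1 Rooms and notches

The rooms are numbered $0,\dots,L+1$. For $1\le j\le L$, *slit $j$* is the unit segment of the horizontal axis centered at $(2j\Lambda,0)$. It joins rooms $j-1$ and $j$.

For $1\le j<L$, room $j$ starts as a trapezoid. One base is the convex hull of slits $j$ and $j+1$. The other has length $2W$ and center $((2j+1)\Lambda,\pm\Lambda)$.

- For odd $j$, this base lies above the axis and is called the *roof*.
- For even $j$, it lies below the axis and is called the *floor*. The edge between the two slits is then called the *ceiling*.

We describe points of roofs and floors by their horizontal *offsets* from the center. A segment from roof offset $u$ to floor offset $z$ of an adjacent room passes through their common slit if and only if
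$$|u+z|<1.\tag{4}$$

We replace most of each floor by notches. Let $[T,T']$ be an interval of the floor, and let $p$ be a point at offset $z$ and depth $y>0$ below the floor. The line through $p$ and $T$ meets the previous roof line at an offset $a(p)$. The line through $p$ and $T'$ meets the next roof line at an offset $b(p)$. For the last floor, we use the line where the next roof would be. Explicitly,
$$a(p)=T+\frac{2\Lambda(T-z)}y+2\Lambda,\qquad b(p)=T'+\frac{2\Lambda(T'-z)}y-2\Lambda .$$

The map $p\mapsto(a,b)$ is a projective bijection from the half-plane $y>0$ onto the half-plane $b-a>T'-T-4\Lambda$. So linear inequalities in $a$ and $b$ define convex regions.

A *notch* on $[T,T']$ is such a region, with a left edge $a=\text{const}$ ending at $T$ and a right edge $b=\text{const}$ ending at $T'$. All our notches satisfy $a\le W+1$ and $b\ge-W-1$. They therefore lie vertically below their openings and have disjoint interiors.

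For a point $p$ on a notch, (4) gives the following.

- A link that arrives at $p$ through the previous slit, from offset $u$, satisfies
$$a(p)<u<1-T.\tag{5}$$
- A link that leaves $p$ through the next slit, towards offset $u'$, satisfies
$$-1-T'<u'<b(p).\tag{6}$$

We use two kinds of notch.

**Absorbers.** An absorber is the triangle $a\le1-T$, $b\ge-1-T'$. By (5) and (6), its left edge cannot be seen through the previous slit, and its right edge cannot be seen through the next one.

**Arc notches.** Let $e$ be an arc from row $r$ to row $r'$. Its opening is $[-U_r-\frac14,-U_r+\frac14]$ if $e$ is straight, and $[-U_r+\frac14,-U_{r'}-\frac14]$ if $e$ is sloped. The notch is
$$a\le U_r+\tfrac18,\qquad b\ge U_{r'}+\varphi_e(-\tfrac18),\qquad b\ge U_{r'}+\varphi_e(a-U_r).$$
The edge given by the third inequality is its *mirror*.

For $0\le i<H$, the floor of room $2i+2$ has a notch for every arc leaving layer $i$. It keeps one *flat* edge, $[\frac12-V_i,\frac32-V_i]$. The floor of room $L-1$ keeps two flat edges, $[-K,1-K]$ and $[K-1,K]$, and has a *central absorber* on $[-2,2]$. Every remaining maximal interval of a floor gets an absorber.

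**Lemma 14** (Even rooms are star-shaped). *For even $j$ with $2\le j<L$, the midpoint of the ceiling sees every interior point of room $j$ and every point on its flat edges and notch edges.*

*Proof.* This is clear within the trapezoid. Let $p$ lie in a notch. Since $a(p)\le W+1$, the line through $p$ and $T$ passes to the left of the midpoint. Since $b(p)\ge-W-1$, the line through $p$ and $T'$ passes to its right. So the segment from $p$ to the midpoint passes through the opening, and both the notch and the trapezoid are convex. ∎

### 6.2 The two ends

For $\xi\in[0,1]$, let $x(\xi)$ be the point below slit 1 that sees exactly the offsets $(V_0+\Delta\xi,\ U_0+\Delta\xi)$ of the first roof. These points form a horizontal segment. Room 0 is the convex hull of this segment and slit 1.

For the last two rooms we use coordinates $(X,Y)$ for the point $(2L\Lambda+X+\Lambda Y,\ \Lambda Y)$. Slit $L$ is then $|X|\le\frac12$, $Y=0$, and floor offset $z$ of room $L-1$ is $(z,-1)$. Room $L$ is the convex octagon with vertices
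$$(\pm\tfrac12,0),\quad(\pm\tfrac{K+1}2,\tfrac14),\quad(\pm\tfrac{K+1}2,\tfrac34),\quad(\pm\tfrac12,1).$$
Its two sides of constant $X$ are its *walls*, and its top side is the *exit*.

For $|\theta|\le\frac12$, let $y(\theta)=(\frac\theta2,1+\frac1{2K})$. Room $L+1$ is the convex hull of these points and the exit.

The union of the rooms is a simple polygon $P$ with $O(H^2)$ vertices.

### 6.3 Tight paths

A diffuse path from room 0 is *tight* if its $j$th reflection lies in room $j$ for every $j$. We also allow it to start at a point $x(\xi)$.

Suppose the source sees exactly the offsets $(V_0+g,\ U_0+f_0)$ of the first roof, where $|g|,|f_0|\le2\Delta$. Give the source node the *value* $f_0$. Give every other node the maximum of $\varphi_e(v)$ over its incoming arcs $e$, where $v$ is the value at the tail of $e$. All values have absolute value at most $3\Delta$.

Let $S_i$ be the set of offsets on the roof of room $2i+1$ that tight paths reach.

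**Lemma 15** (Light evaluates the network). *Tight paths reach room $2i+1$ only on its roof, and:*

1. *for each node $(i,r)$ of value $v$, the set $S_i\cap(U_r-\frac18,U_r+2)$ has supremum $U_r+v$ and contains an open interval ending there;*
2. *the set $S_i\cap(V_i-3,V_i+1)$ has infimum $V_i+g$ and contains an open interval starting there;*
3. *for $i\ge1$, the set $S_i$ lies in the union of $(V_i-1,V_i+3)$ and the intervals $(U_r-2,U_r+1)$ for the nodes $(i,r)$.*

*Proof.* The claims hold for $i=0$. Assume them for $i$. By (4), links from $S_i$ through the next slit land on notches or on the flat edge. Absorbers pass nothing on.

Consider the notch of an arc $e$ from row $r$ to row $r'$, whose tail has value $v$. Let a tight path reflect at a point $p$ of this notch.

- If $p$ is on the right edge, then $b(p)=U_{r'}+\varphi_e(-\frac18)<U_{r'}+\varphi_e(v)$.
- Otherwise, (5) gives $U_r-\frac18\le a(p)<u<U_r+\frac54$. The first claim then gives $a(p)<U_r+v$. So $p$ is on the mirror, and again $b(p)<U_{r'}+\varphi_e(v)$.

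By (6), the notch sends light only into $(U_{r'}-\frac54,\ U_{r'}+\varphi_e(v))$.

Conversely, let $u'$ be slightly below $U_{r'}+\varphi_e(v)$. Choose $p$ on the mirror with $u'<b(p)<U_{r'}+\varphi_e(v)$, and then $u\in S_i$ with $a(p)<u<U_r+v$. The two links at $p$ cross the opening just inside $T$ and $T'$. These ends are within $\frac14$ of $-U_r$ and $-U_{r'}$, so (4) holds for both links. Hence $u'\in S_{i+1}$.

A point $z$ on the flat edge can be lit only from $u\in(V_i-\frac52,V_i+\frac12)$. By the second claim and (4), $z<1-V_i-g$, and all $z$ slightly below this bound are lit. By (4) again, the flat edge sends light into $(V_{i+1}+g,\ V_{i+1}+\frac52)$, including all points slightly above the lower end.

Different rows are 10 apart, and every $V_i$ is more than 10 below every $U_r$. All the intervals above lie within the roof. The claims follow for $i+1$. ∎

Let $f$ be the value of the sink, and put $F=f/K$ and $G=g/K$.

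**Lemma 16** (The last room). *A tight path with $L$ reflections reaches $y(\theta)$ if and only if*
$$\theta<\frac F{1+2F}\qquad\text{or}\qquad\theta>\frac G{1-2G}.$$
*If both inequalities fail strictly, no such path reaches a point near $y(\theta)$. No tight path enters the central absorber.*

*Proof.* We have $U_{r^*}=U$ and $V_H=-U$. By Lemma 15 and (4), tight paths cross the last floor line only at offsets $|z|>U-4$. They therefore avoid the central absorber.

They continue only from the two flat edges. The lit part of the left one has infimum $\frac12-K-f$, and the lit part of the right one has supremum $K-\frac12-g$. Each contains an open interval with that end.

A ray from $(z,-1)$ on the left flat edge through $(X_0,0)$ in the slit meets the line of the right wall at height
$$Y=\frac{(K+1)/2-X_0}{X_0-z}\in\Bigl(\frac1{2(1+F)},\ \frac34\Bigr).$$
So it lands on the wall, and all heights slightly above $\frac1{2(1+F)}$ are lit. Symmetrically, the lit part of the left wall starts at height $\frac1{2(1-G)}$. Nothing else in room $L$ is reached.

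Through the exit, $y(\theta)$ sees exactly the points of the right wall below height $1-\frac1{2(1-\theta)}$. It sees exactly the points of the left wall below $1-\frac1{2(1+\theta)}$. It therefore sees a lit point if and only if
$$\frac1{1+F}+\frac1{1-\theta}<2\qquad\text{or}\qquad\frac1{1-G}+\frac1{1+\theta}<2,$$
which is the stated condition. The two visibility thresholds vary continuously with the viewpoint. ∎

### 6.4 Proof of Theorem 2

We show that $D(P)\le L$ if and only if the formula is unsatisfiable.

For the source $x(\xi)$ we have $G=\varepsilon\xi/4$ and $F=\varepsilon\Phi(\xi)/4$. Here $\Phi(\xi)$ is the maximum, over source–sink paths, of the composition of the maps $\xi\mapsto\xi+\varepsilon w_e(\xi)$. Along a path, the argument moves by at most $9\varepsilon H$, and each weight has slope at most 3. Thus
$$|\Phi(\xi)-\xi-\varepsilon E(\xi)|\le27\varepsilon^2H^2 .$$

The difference $\frac F{1+2F}-\frac G{1-2G}$ has the sign of $F-\frac G{1-4G}$, which is the sign of $\Phi(\xi)-\frac\xi{1-\varepsilon\xi}$. This last expression differs from $\varepsilon(E(\xi)-\xi^2)$ by at most $29\varepsilon^2H^2<\varepsilon\gamma$. By Proposition 12, the difference is positive for all $\xi\in[0,1]$ if the formula is unsatisfiable, and negative for some $\xi$ if it is satisfiable.

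**Case 1: the formula is unsatisfiable.** By Lemma 16, every $x(\xi)$ is joined to every $y(\theta)$ by a tight path with reflections $p_1,\dots,p_L$.

Let $s$ and $t$ be interior points in rooms $i\le j$. We assign points on slits and on the exit to the adjacent odd room. If both points lie in room 0 or both lie in room $L+1$, they see each other. Assume otherwise.

If $i=0$, choose $\xi$ so that $s$ lies in the convex hull of $x(\xi)$ and slit 1. Then $s$ sees every roof point that $x(\xi)$ sees, including $p_1$. If $j=L+1$, choose $\theta$ in the same way, so that $t$ sees $p_L$. Any parameter not fixed by this is chosen arbitrarily.

If $1\le i\le L$, then $s$ reaches $p_i$ with at most $i$ links. One link suffices for odd $i$, by convexity, and two suffice for even $i$, by Lemma 14. Likewise, if $1\le j\le L$, then $p_j$ reaches $t$ with at most $L+1-j$ links. Following the tight path in between gives at most $L+1$ links in total. Hence $D(P)\le L$.

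**Case 2: the formula is satisfiable.** Choose $\xi$ and $\theta$ with $\frac F{1+2F}<\theta<\frac G{1-2G}$. Take interior points $s$ and $t$ very close to $x(\xi)$ and $y(\theta)$. By continuity and Lemma 16, no tight path with $L$ reflections joins them.

Suppose some diffuse path from $s$ to $t$ has at most $L$ reflections. The slits are collinear, so no link crosses two of them. The path therefore reflects in each of the rooms $1,\dots,L-1$. Let $p$ be its last reflection.

If $p$ lies in room $L$ or $L+1$, then the earlier reflections are exactly one in each of the rooms $1,\dots,L-1$, in order. The link to $p$ lands on a wall of room $L$, as in Lemma 16. So the path is tight with $L$ reflections, a contradiction.

Otherwise $t$ sees $p$ through slit $L$. Such lines cross the last floor line at offsets $|z|<2$. Hence $p$ lies on the central absorber, and by (6) on its left edge. Let $p'$ be the reflection before $p$.

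- The point $p'$ is not in an earlier room, since the left edge cannot be seen through slit $L-1$.
- It is not in a later room, since the path would then have at least $L+1$ reflections.

So $p'$ lies in room $L-1$, and the path is tight up to $p'$. By Lemma 16, $p'$ lies on a flat edge or on another notch. Such a point cannot see $p$, a contradiction. Hence $D(P)>L$.

Finally, $P$ has $n=2^{\Theta(m)}$ vertices and is constructed in $2^{O(m)}$ time. Every coordinate is obtained by a constant number of arithmetic operations from rationals of $O(m^2)=O(\log^2n)$ bits. An algorithm running in $n^{o(\log n)}N^{O(1)}$ time would therefore solve 3-SAT in $2^{o(m^2)}=2^{o(\nu)}$ time. ∎

## 7 Open Problems

Our lower bound concerns the diameter only. We do not know whether the radius also needs quasi-polynomial time.

The reduction uses coordinates of $\Theta(\log^2n)$ bits and many collinear vertices. It remains open whether the diameter can be computed in polynomial time on a grid of polynomial size, and whether the lower bound holds in general position.

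## References

1. B. Aronov, A. R. Davis, J. Iacono, A. S. C. Yu. The complexity of diffuse reflections in a simple polygon. *LATIN*, 2006.
2. G. Barequet, S. M. Cannon, E. Fox-Epstein, B. Hescott, D. L. Souvaine, C. D. Tóth, A. Winslow. Diffuse reflection diameter in simple polygons. *Discrete Appl. Math.* 210, 2016.
3. S. Brahma, S. P. Pal, D. Sarkar. A linear worst-case lower bound on the number of holes inside regions visible due to multiple diffuse reflections. *J. Geom.* 81, 2004.
4. P. J. Carstensen. *The complexity of some problems in parametric linear and combinatorial programming.* PhD thesis, University of Michigan, 1983.
5. H. N. Djidjev, A. Lingas, J.-R. Sack. An $O(n\log n)$ algorithm for computing the link center of a simple polygon. *Discrete Comput. Geom.* 8, 1992.
6. L. Foschini, J. Hershberger, S. Suri. On the complexity of time-dependent shortest paths. *Algorithmica* 68, 2014.
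7. E. Fox-Epstein, C. D. Tóth, A. Winslow. Diffuse reflection radius in a simple polygon. *Algorithmica* 76, 2016.
8. K. Gajjar, J. Radhakrishnan. Parametric shortest paths in planar graphs. *FOCS*, 2019.
9. L. Guibas, J. Hershberger, D. Leven, M. Sharir, R. E. Tarjan. Linear-time algorithms for visibility and shortest path problems inside triangulated simple polygons. *Algorithmica* 2, 1987.
10. D. Gusfield. *Sensitivity analysis for combinatorial optimization.* PhD thesis, UC Berkeley, 1980.
11. R. Impagliazzo, R. Paturi. On the complexity of $k$-SAT. *J. Comput. Syst. Sci.* 62, 2001.
12. I. Kostitsyna, M. Löffler, V. Polishchuk, F. Staals. On the complexity of minimum-link path problems. *SoCG*, 2016.
13. M. C. R. Merrild, C. M. Rysgaard, J. K. R. Schou, R. Svenning. The contiguous art gallery problem is solvable in polynomial time. arXiv, 2024.
14. K. Mulmuley, P. Shah. A lower bound for the shortest path problem. *J. Comput. Syst. Sci.* 63, 2001.
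15. J. Renegar. On the computational complexity and geometry of the first-order theory of the reals. *J. Symbolic Comput.* 13, 1992.
16. M. Sharir, P. K. Agarwal. *Davenport–Schinzel Sequences and Their Geometric Applications.* Cambridge University Press, 1995.
17. S. Suri. A linear time algorithm for minimum link paths inside a simple polygon. *Comput. Vision Graph. Image Process.* 35, 1986.
18. S. Suri. On some link distance problems in a simple polygon. *IEEE Trans. Robot. Autom.* 6, 1990.
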